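\documentclass[12pt, leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\newtheorem{notation}[theo]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\F}{\mathbf F}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\tss}{t_{\rm ss}}
\newcommand{\tu}{t_{\rm u}}
\newcommand{\pf}{\noindent{\bf Proof.} }

\begin{document}

\title[Isometries of even unimodular lattices]{Isometries of even unimodular lattices\\ with arbitrary Jordan form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the elements of ${\rm O}_{r,s}(\R)$ that preserve an even, unimodular lattice. For semi-simple elements, Bayer-Fluckiger and Takada did this by means of a local-global obstruction. Our criterion covers all Jordan forms, and consists of explicit congruences modulo $8$. It answers a question of Gross and McMullen by a closed formula, and it extends to commuting families of semi-simple isometries. As an application, we show that under Schinzel's hypothesis infinitely many Salem numbers of degree $10$ are not dynamical degrees of automorphisms of non-projective $K3$ surfaces.
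\end{abstract}

\maketitle

\section{Introduction}

Fix integers $r,s \geqslant 0$ with $r \equiv s \pmod 8$, so that even, unimodular lattices of signature $(r,s)$ exist. Gross and McMullen asked for the characteristic polynomials of the isometries of determinant $1$ of such a lattice (\cite{GM}, Question 1.1). We study the following finer problem.

\medskip
\noindent
{\bf Question.} {\it Which elements $t \in {\rm O}_{r,s}(\R)$ preserve an even, unimodular lattice~?}

\medskip
Let $F$ be the characteristic polynomial of $t$, of degree $2n = r+s$. It is {\it symmetric}, that is, $F(X) = F(0)^{-1}X^{\deg F}F(X^{-1})$. If $t$ preserves an even, unimodular lattice, then $F \in \Z[X]$, and by \cite{GM}

\medskip
(C 1) {\it the integers $|F(1)|$, $|F(-1)|$ and $(-1)^nF(1)F(-1)$ are squares.}

\medskip
For irreducible $F$, the question of Gross and McMullen was settled by Bayer-Fluckiger and Taelman \cite{BT}. For reducible $F$ the Hasse principle can fail. Building on \cite{B20}, Bayer-Fluckiger attached to every {\it semi-simple} $t \in {\rm SO}_{r,s}(\R)$ satisfying (C 1) a character of a finite obstruction group. She proved that $t$ preserves an even, unimodular lattice exactly when this character vanishes (\cite{B21}, Theorem 2; see also \cite{B22}). The character is a sum of Hasse--Witt invariants of local solutions. Takada extended the theorem to semi-simple isometries of determinant $-1$ in \cite{T22}. In \cite{T25} he computed the character by comparison with an auxiliary isometry of signature $(n,n)$, provided that neither $1$ nor $-1$ is a simple root of $F$, or that $F$ is a product of cyclotomic polynomials.

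\medskip
In this paper we remove the hypothesis of semi-simplicity, and we give the obstruction in closed form in all cases. It is not enough to replace $t$ by its semi-simple part. We write $\Phi_m$ for the $m$-th cyclotomic polynomial.

\medskip
\noindent
{\bf Example 1.} Let $t \in {\rm SO}_{10,2}(\R)$ have characteristic polynomial $\Phi_{12}\Phi_3^2(X-1)^4$, with a Jordan block of size $2$ at each root of $\Phi_3$. Then the semi-simple part of $t$ preserves an even, unimodular lattice, but $t$ does not.

\medskip
We now state the criterion. For $j \geqslant 1$, let $F_j$ be the product of the polynomials $X - \zeta$ over the Jordan blocks of $t$ of size $j$, where $\zeta$ is the eigenvalue of the block. We call the $F_j$ the {\it Jordan polynomials} of $t$; we have $F = \prod F_j^{\,j}$. Suppose that they belong to $\Z[X]$, and set
$$G = \prod_{j \ {\rm odd}} F_j = (X-1)^{n_+}(X+1)^{n_-}H, \qquad H(1)H(-1) \neq 0.$$
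Let $I$ be the set of symmetric, irreducible factors of $G$ in $\Z[X]$. The {\it index} of a form of signature $(a,b)$ is $a-b$. For $f \in I$, let $\tau(f)$ be the index of the subspace ${\rm Ker}\, f(t)^{2n}$. If $n_\pm > 0$, set
\begin{equation}\label{D}
D_\pm = (-1)^{(n_\pm - \tau(X \mp 1))/2}\ 2^{n_\pm}\, |H(\pm 1)|.
\end{equation}

We say that $X \mp 1$ is {\it rigid} if $n_\pm = 1$. If $f \in I$ is not rigid, let $\Sigma(f)$ be the set of pairs $(p,h)$, where $p$ is a prime number and $h \in \F_p[X]$ is a monic, irreducible polynomial dividing the reduction of a symmetric, irreducible factor of $f$ in $\Z_p[X]$. There is one exception: if $f = X \mp 1$ and $n_\pm = 2$, we omit the primes $p$ such that $-D_\pm$ is a square in $\Q_p$. Consider the graph on the non-rigid elements of $I$ in which $f$ and $g$ are joined if $\Sigma(f) \cap \Sigma(g) \neq \varnothing$. This way of linking factors comes from \cite{B21} and \cite{T22}; here it is applied to $G$ instead of $F$. For a connected component $C$, set $\Sigma(C) = \bigcup_{f \in C}\Sigma(f)$ and
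\begin{equation}\label{eps}
\epsilon(C) = \sum_{f \in C}\tau(f) \ + \sum_{X \mp 1 \ {\rm rigid}} \ \ \sum_{p\, :\, (p,X \mp 1) \in \Sigma(C)} \gamma_p(D_\pm) \ \in \Z/8\Z,
\end{equation}
where $\gamma_p$ is the elementary symbol given by (\ref{gamma}).

\medskip
\noindent
{\bf Theorem 1.} {\it An element $t \in {\rm O}_{r,s}(\R)$ preserves an even, unimodular lattice if and only if

\smallskip
{\rm (i)} $F_j \in \Z[X]$ for all $j$;

{\rm (ii)} $|G(1)|$ and $|G(-1)|$ are squares;

{\rm (iii)} $\epsilon(C) = 0$ for every component $C$.}

\medskip
This is proved in \S \ref{jordan}. If $\det(t) = 1$, then $n_+$ and $n_-$ are even and there are no rigid factors. Condition (iii) then says that {\it the index of each component is divisible by $8$}.

\medskip
\noindent
{\bf Example 2.} In Example 1 we have $G = \Phi_{12}(X-1)^4$. As $\Phi_{12}(1) = 1$, there are two components. Each has index $4$, so (iii) fails. For the semi-simple part of $t$ we have $G = F$. The factor $\Phi_3$ is joined to $\Phi_{12}$ by $(2,X^2+X+1)$ and to $X-1$ by $(3,X-1)$. Hence there is one component, of index $8$, and (i)--(iii) hold.

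\medskip
Theorem 1 leads to a closed answer to the question of Gross and McMullen. Let $F \in \Z[X]$ be monic and symmetric of degree $r+s$, with $F(0) = 1$, and form the above graph with $G = F$. If $n_+ \neq 2$ and $n_- \neq 2$, the graph depends only on $F$. Let $c(C)$ be the number of roots of $F$ on the unit circle that belong to the factors in $C$, counted with multiplicity, and set
$$\kappa(F) = \sum_C \left\lfloor c(C)/8 \right\rfloor.$$
If $n_+$ or $n_-$ is equal to $2$, then $\kappa(F)$ is the largest of at most four such sums (Definition \ref{kappa}).

\medskip
\noindent
{\bf Theorem 2.} {\it The polynomial $F$ is the characteristic polynomial of an isometry of an even, unimodular lattice of signature $(r,s)$ if and only if {\rm (C 1)} holds and $|r-s| \leqslant 8\kappa(F)$.}

\medskip
The possible Jordan forms are described in the same way (Corollary \ref{jordan forms}). The method also applies to several isometries at once. The pair $(D_+,D_-)$ is then replaced by an {\it admissible family} $D$ of determinants, and $\epsilon$ by a function $\epsilon_D$ of the same shape (see \S \ref{HP}). If $k$ characters with values in $\{\pm 1\}$ occur, there are at most $2^k$ such families.

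\medskip
\noindent
{\bf Theorem 3.} {\it Let $\Gamma \subset {\rm O}_{r,s}(\R)$ be generated by finitely many commuting semi-simple elements. Then $\Gamma$ preserves an even, unimodular lattice if and only if it preserves some lattice of $\R^{r+s}$, and there is an admissible family $D$ such that $\epsilon_D(C) = 0$ for every component $C$.}

\medskip
Our last result concerns $K3$ surfaces. Every Salem number of degree $4$, $6$, $8$, $12$, $14$ or $16$ is realized as a dynamical degree on a non-projective $K3$ surface (\cite{B21}). The same holds in degree $20$ (\cite{T22}), but not in degree $18$ (\cite{B21}). In degree $10$, Takada gave a criterion in \cite{T25}, and both \cite{B22} and \cite{T25} suggest that it may always be satisfied. We show that this is incompatible with a standard conjecture on prime numbers.

\medskip
\noindent
{\bf Theorem 4.} {\it Assume Schinzel's hypothesis {\rm (H)}. Then infinitely many Salem numbers of degree $10$ are not the dynamical degree of any automorphism of a non-projective $K3$ surface.}

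\medskip
We do not have an unconditional example. Theorems 1--3 are unconditional.

\medskip
Several ideas in the proofs come from earlier work. The localization at the maximal ideals of the group ring is that of \cite{BT}, and goes back to the work of Stoltzfus on knot concordance \cite{St}. The use of neighbours and spinor norms at the prime $2$ is taken from \cite{BT}, \S 8, and the exchange of local invariants along linked factors from \cite{B20}, \cite{B21}. That Jordan blocks of even size do not contribute to the Witt class is classical (\cite{M}, \cite{L}). We measure the local invariants by Gauss sums, so that the product formula turns the obstruction into an index.

\section{Gauss sums and spinor norms}

This section collects the classical facts that we need. A {\it quadratic space} is a finite dimensional vector space $W$ over a field of characteristic $0$, with a non-degenerate symmetric bilinear form $q$. Its determinant is a square class, equal to $1$ if $W = 0$. The dual of a lattice $L$ over $\Z$ or $\Z_p$ is denoted by $L^\sharp$. We say that $L$ is {\it unimodular} if $L = L^\sharp$, and {\it even} if $q(x,x)/2$ is integral for all $x \in L$.

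\medskip
{\bf Gauss sums}

\medskip
Let $a = p^ku \in \Q_p^\times$, with $u \in \Z_p^\times$. Set $\eta = 1$ if $k$ is odd and $u$ is not a square modulo $p$ (for $p = 2$: if $k$ is odd and $u \equiv \pm 3 \bmod 8$), and $\eta = 0$ otherwise. Define $\gamma_p(a) \in \Z/8\Z$ by
\begin{equation}\label{gamma}
\gamma_p(a) = 1 - p^k + 4\eta \quad (p \neq 2), \qquad \gamma_2(a) = u + 4\eta.
\end{equation}
For a quadratic space $W = \langle a_1,\dots,a_m\rangle$ over $\Q_p$, set $\gamma(W) = \sum \gamma_p(a_i)$. This is the Weil index, written additively. In the terminology of Conway and Sloane it is the oddity if $p = 2$, and minus the $p$-excess otherwise. It has the following properties (see \cite{CS}, Chapter 15, \S 5; \cite{Sch}, Chapter 5, \S 8; \cite{MH}, Appendix 4).

\medskip
(G 1) It depends only on the Witt class of $W$. For every even lattice $L \subset W$,
$$\sum_{x \in L^\sharp/L} e\big(q(x,x)/2\big) = |L^\sharp/L|^{1/2}\, e\big(\gamma(W)/8\big),$$
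where $e(z) = \exp(2\pi i z)$, and $\Q_p/\Z_p$ is regarded as a subgroup of $\Q/\Z$.

\medskip
(G 2) If $M$ is a quadratic space over $\Q$, then $\sum_p \gamma(M \otimes \Q_p)$ is the index of $M$ modulo $8$.

\medskip
(G 3) If $W$ and $W'$ have the same dimension and determinant, but different Hasse--Witt invariants, then $\gamma(W') = \gamma(W) + 4$.

\medskip
{\bf Spinor norms}

\medskip
We normalize the spinor norm $\theta$ so that the reflection in a vector $x$ has spinor norm $q(x,x)/2$.

\medskip
(S 1) Let $g \in {\rm O}(W)$, and let $W_-$ be the generalized eigenspace of $g$ for the eigenvalue $-1$. Then
$$\theta(g) = 2^{\dim W}\det(W_-)\det(1+g \mid W_-^\perp).$$
This is the formula of Zassenhaus \cite{Z}, applied to the form $q/2$.

\medskip
(S 2) If $g$ preserves an even, unimodular $\Z_p$-lattice, then $\theta(g)$ has even valuation. For $\det(g) = 1$, see \cite{OM}, 92:5, and \cite{BT}, Proposition 8.6. The general case follows, since a non-zero even, unimodular lattice contains a vector $x$ such that $q(x,x)/2$ is a unit, and the reflection in $x$ preserves the lattice.

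\section{Local conditions}\label{local}

Let $\Gamma$ be a finitely generated abelian group, and let $a \mapsto \overline a$ be the involution of $\Z[\Gamma]$ that inverts the elements of $\Gamma$. The maximal ideals $\m$ of $\Z[\Gamma]$ have finite residue fields. We call $\m$ {\it symmetric} if $\overline \m = \m$. If $\chi : \Gamma \to \{\pm 1\}$ is a character and $p$ is a prime number, let $\m(p,\chi)$ be the kernel of the induced map $\Z[\Gamma] \to \F_p$. These are exactly the symmetric maximal ideals for which the involution is trivial on the residue field. The ideal $\m(2,\chi)$ does not depend on $\chi$, and we denote it by $\m_0$.

\medskip
A {\it $\Gamma$-space} is a quadratic space on which $\Gamma$ acts by isometries. Let $M$ be a $\Gamma$-space over $\Q$, and assume that it is {\it bounded}, that is, contains a $\Gamma$-stable lattice. The image of $\Z_p[\Gamma]$ in ${\rm End}(M \otimes \Q_p)$ is a finite commutative $\Z_p$-algebra, hence a product of local rings $A_\m$. Accordingly
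$$M \otimes \Q_p = \bigoplus_{\m \ni p} M_\m,$$
and every stable $\Z_p$-lattice splits in the same way. The subspaces $M_\m$ and $M_\n$ are orthogonal unless $\n = \overline\m$. If $\m \neq \overline\m$, then $M_\m \oplus M_{\overline\m}$ is hyperbolic. Hence (G 2) gives
\begin{equation}\label{product}
\sum_{\m \ {\rm symmetric}} \gamma(M_\m) \equiv {\rm index}(M) \pmod 8.
\end{equation}

The following is a numerical form of \cite{BT}, Theorems 4.3 and 8.1, for abelian groups.

\begin{prop}\label{criterion}
The space $M$ contains a stable, even, unimodular lattice if and only if

\smallskip
{\rm (a)} $\theta(g) = \pm 1$ in $\Q^\times/\Q^{\times 2}$ for all $g \in \Gamma$;

{\rm (b)} $\det(M_\m)$ has even valuation for all symmetric $\m$;

{\rm (c)} $\gamma(M_\m) = 0$ for all symmetric $\m$.

\smallskip
\noindent
Moreover, if {\rm (b)} holds and the index of $M$ is divisible by $4$, then $\gamma(M_\m) \in \{0,4\}$ for all symmetric $\m$.
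\end{prop}

\pf The conditions are necessary by (S 2), (G 1) and the splitting of stable lattices.

For the converse, note that a stable lattice of $M$ is even and unimodular at almost all primes. It therefore suffices to find a stable, even, unimodular lattice in each $M \otimes \Q_p$. If $\m \neq \overline\m$, take any stable lattice of $M_\m$ and add its dual in $M_{\overline\m}$.

Let $\m$ be symmetric, and assume (b). Let $L \subset M_\m$ be maximal among the stable lattices with $L \subset L^\sharp$. Then $T = L^\sharp/L$ has no non-zero stable subgroup that is totally isotropic for the bilinear form $T \times T \to \Q_p/\Z_p$. If $k \geqslant 2$ and $\m^kT = 0$, then $\m^{k-1}T$ is totally isotropic, hence zero. So $T$ is a vector space over $\Bbbk = \Z[\Gamma]/\m$. We distinguish three cases.

\medskip
{\it The involution is non-trivial on $\Bbbk$.} Let $\Bbbk_0$ be its fixed field. Choose $b \in A_\m$ such that $b + \overline b$ is a unit, and set $a = b/(b + \overline b)$. Then $a + \overline a = 1$, so $q(x,x) = 2q(ax,x)$, and $L$ is even. The bilinear form on $T$ is $p^{-1}{\rm Tr}_{\Bbbk/\F_p} \circ h$ for an anisotropic hermitian form $h$, hence $\dim_\Bbbk T \leqslant 1$. In particular, (b) is automatic for this $\m$. On $T$ we have
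$$q(x,x)/2 = p^{-1}{\rm Tr}_{\Bbbk_0/\F_p}(h(x,x)).$$
If $T \neq 0$, then $h(x,x)$ takes each value of $\Bbbk_0^\times$ exactly $|\Bbbk_0|+1$ times. The Gauss sum is then $-|\Bbbk_0|$, and $\gamma(M_\m) = 4$. If $T = 0$, then $L$ is even and unimodular, and $\gamma(M_\m) = 0$.

\medskip
{\it $\m = \m(p,\chi)$ with $p \neq 2$.} Here $T$ is an anisotropic quadratic space over $\F_p$, of even dimension by (b). It is thus either $0$ or the norm form of $\F_{p^2}$. By the same count, either $\gamma(M_\m) = 4$, or $\gamma(M_\m) = 0$ and $L$ is even and unimodular.

\medskip
Together with (\ref{product}), these two cases prove the last assertion. From now on we assume (a), (b) and (c).

\medskip
{\it $\m = \m_0$.} The map $T \to \frac12\Z/\Z$, $x \mapsto q(x,x)$, is additive and injective. Hence $|T| \leqslant 2$, and $T = 0$ by (b). If $L$ is even we are done. Otherwise, choose $v \in L$ with $q(v,v)$ odd, and let $L_0 \subset L$ be the sublattice of index $2$ on which $q(x,x)$ is even. Write $L_0^\sharp/L_0 = \{0,v,y,y+v\}$, and let $Q(x) = q(x,x)/2 \in \Q_2/\Z_2$. We have $Q(v) = q(v,y) = 1/2$, so $Q(y+v) = Q(y)$, and the Gauss sum of $L_0$ is $2e(Q(y))$. By (c) we get $Q(y) = 0$. Since $2y \in \{0,v\}$ and $Q(2y) = 0$, we have $2y = 0$. Therefore $L_0$ is contained in exactly two even, unimodular lattices $L_1$ and $L_2$, and every isometry of $L$ permutes them.

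The reflection $\rho$ in $v$ preserves $L$, and $\theta(\rho)$ has odd valuation. By (S 2), it exchanges $L_1$ and $L_2$. Let $g \in \Gamma$. We already know that the orthogonal complement of $M_{\m_0}$ in $M \otimes \Q_2$ contains a stable, even, unimodular lattice. Hence (a) and (S 2) show that $\theta(g|M_{\m_0})$ has even valuation. If $g$ exchanged $L_1$ and $L_2$, then $\rho g$ would preserve $L_1$, contradicting (S 2). Thus $L_1$ is stable. \qed

\section{Rational models}

In this section the forms may be symmetric or alternating. Let $V$ be a real vector space with a non-degenerate form $q$, on which $\Gamma$ acts by isometries. A {\it model} of $V$ is a bounded space $M$ of the same kind over $\Q$ such that $M \otimes \R$ is equivariantly isometric to $V$.

\begin{lemma}\label{models}
{\rm (i)} If $\Gamma$ preserves a lattice of $V$, then $V$ has a model.

{\rm (ii)} Suppose that $V$ is the orthogonal sum of stable subspaces $V_1,\dots,V_k$, each of which has a model. Then every model of $V$ is an orthogonal sum of models of the $V_j$.
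\end{lemma}

\pf An invariant form $q'$ close to $q$, and of the same symmetry, is equivariantly isometric to $q$. Indeed, $q'(x,y) = q(ax,y)$, where $a$ is self-adjoint, commutes with $\Gamma$ and is close to $1$. The square root of $a$ given by the binomial series is the required isometry.

(i) Let $M$ be the $\Q$-span of the lattice. Invariance and symmetry are linear conditions with rational coefficients, so $q$ is a limit of invariant forms that are rational on $M$.

(ii) Let $M$ be a model of $V$, let $N_j$ be a model of $V_j$, and let $\phi : \bigoplus N_j \otimes \R \to M \otimes \R$ be an equivariant isometry. Choose a $\Q[\Gamma]$-linear isomorphism $\psi : \bigoplus N_j \to M$ close to $\phi$. For $j = 2,\dots,k$ in turn, compose $\psi|N_j$ with the projection onto the orthogonal complement of $\psi(N_1) + \dots + \psi(N_{j-1})$. The new map is still rational, equivariant and close to $\phi$, and the images of the $N_j$ are now mutually orthogonal. By the first remark, they are models of the $V_j$. \qed

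\section{Hasse principle}\label{HP}

Let $V$ be a real $\Gamma$-space. We assume that $\Gamma$ acts semi-simply and preserves some lattice. The image of $\Q[\Gamma]$ in ${\rm End}(V)$ is then a product of number fields, which the involution permutes. Let $(E_f)_{f \in I}$ be those that it preserves. A model $M$ of $V$ has an orthogonal decomposition
$$M = M' \oplus \bigoplus_{f \in I} M_f,$$
where $M_f$ is an $E_f$-vector space, and $M'$ is the direct sum of two totally isotropic submodules. The dimension $n_f$ of $M_f$ over $E_f$ and the index $\tau(f)$ of $M_f$ depend only on $V$.

Let $I_0$ be the set of $f \in I$ such that the involution is trivial on $E_f$. For such an $f$ we have $E_f = \Q$, and $\Gamma$ acts on $M_f$ by a character $\chi_f$ with values $\pm 1$. For $f \in I_1 = I \smallsetminus I_0$, let $K_f \subset E_f$ be the fixed field of the involution. The form on $M_f$ is then ${\rm Tr}_{E_f/\Q} \circ h_f$ for a hermitian form $h_f$ (\cite{M}, Lemma 1.1).

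Set $D(M) = (\det M_f)_{f \in I_0}$. The sign of $\det M_f$ is $(-1)^{(n_f - \tau(f))/2}$. Since $\Gamma$ acts on these $M_f$ by scalars, every family of square classes with these signs is equal to $D(M)$ for some model $M$.

\begin{lemma}\label{ab}
Conditions {\rm (a)} and {\rm (b)} of Proposition {\rm \ref{criterion}} depend only on the $\Q[\Gamma]$-module $M$ and on $D(M)$.
\end{lemma}

\pf Let $f \in I_1$, and diagonalize $h_f$. Multiplying a diagonal entry by $a \in K_f^\times$ multiplies $\det M_f$ by the square ${\rm N}_{K_f/\Q}(a)^2$. For the same reason, it multiplies $\det (M_f)_\m$ by a square for every symmetric $\m$. Hence these determinants do not depend on $h_f$. As $M'_\m$ is hyperbolic, this settles (b). For $g \in \Gamma$, the kernel of $g+1$ is the orthogonal sum of some of the $M_f$ and of a hyperbolic space. So (S 1) settles (a). \qed

\begin{defn}
A family $D = (D_f)_{f \in I_0}$ of square classes with the above signs is {\it admissible} if the models with $D(M) = D$ satisfy (a) and (b).
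\end{defn}

By the lemma, this can be tested with $h_f = \langle 1,\dots,1\rangle$. For $p \neq 2$, condition (b) at $\m(p,\chi_f)$ prescribes the parity of the $p$-adic valuation of $D_f$. Thus each $D_f$ is determined up to a factor $2$.

\begin{notation}\label{graph}
Fix an admissible family $D$. We call $f \in I_0$ {\it rigid} if $n_f = 1$. To each non-rigid $f \in I$ we attach a set $\Sigma(f)$ of symmetric maximal ideals.

\smallskip
$\bullet$ If $f \in I_1$, it consists of the inverse images in $\Z[\Gamma]$ of the maximal ideals $\mathfrak P$ of the ring of integers of $E_f$ such that $\overline{\mathfrak P} = \mathfrak P$.

$\bullet$ If $f \in I_0$ and $n_f \geqslant 3$, it consists of all the $\m(p,\chi_f)$.

$\bullet$ If $f \in I_0$ and $n_f = 2$, it consists of the $\m(p,\chi_f)$ with $-D_f \notin \Q_p^{\times 2}$.

\smallskip
\noindent
Join $f$ and $g$ if $\Sigma(f) \cap \Sigma(g) \neq \varnothing$. For a component $C$ of this graph, set $\Sigma(C) = \bigcup_{f \in C}\Sigma(f)$ and
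$$\epsilon_D(C) = \sum_{f \in C}\tau(f) + \sum_{f \ {\rm rigid}} \ \ \sum_{p\, :\, \m(p,\chi_f) \in \Sigma(C)} \gamma_p(D_f) \ \in \Z/8\Z.$$
\end{notation}

\begin{lemma}\label{sum}
Let $M$ be a model with $D(M) = D$.

{\rm (i)} If $f$ is not rigid and $\m \notin \Sigma(f)$ is symmetric, then $(M_f)_\m$ is hyperbolic.

{\rm (ii)} For every component $C$, we have $\sum_{\m \in \Sigma(C)}\gamma(M_\m) = \epsilon_D(C)$.
\end{lemma}

\pf (i) If $f \in I_0$, then $(M_f)_\m$ is either zero or a plane of determinant $-1$. If $f \in I_1$, it is the sum of the completions of $M_f$ at the primes $\mathfrak P$ with inverse image $\m$. These come in pairs $\mathfrak P \neq \overline{\mathfrak P}$, and each pair contributes a hyperbolic space.

(ii) We add the contributions of the summands of $M$. That of $M'$ is zero. By (i), so is that of a non-rigid $f \notin C$. By (i) and (\ref{product}) applied to $M_f$, an element $f \in C$ contributes $\tau(f)$. If $f$ is rigid, then $M_f = \langle D_f\rangle$, and this gives the remaining terms. \qed

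\begin{lemma}\label{flip}
Let $M$ be a model with $D(M) = D$, let $f \in I$ be non-rigid, and let $\m \neq \n$ be two elements of $\Sigma(f)$. There is a model $N$ with $D(N) = D$ whose invariants $\gamma$ differ from those of $M$ by $4$ at $\m$ and at $\n$, and agree with them at all other symmetric maximal ideals.
\end{lemma}

\pf We only change $M_f$. Suppose that $f \in I_0$, and let $p \neq p'$ be the residue characteristics of $\m$ and $\n$. By the definition of $\Sigma(f)$, both Hasse--Witt invariants occur in dimension $n_f$ and determinant $D_f$, over $\Q_p$ and over $\Q_{p'}$. Changing the invariant at $p$ and $p'$ respects the product formula. Hence there is a rational form with the same dimension, determinant and signature as $M_f$, whose Hasse--Witt invariant differs from that of $M_f$ exactly at $p$ and $p'$ (\cite{S}, Chapter IV, Propositions 6 and 7). We conclude by (G 3).

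Suppose that $f \in I_1$. Choose primes $\mathfrak P = \overline{\mathfrak P}$ and $\mathfrak Q = \overline{\mathfrak Q}$ of $E_f$ with inverse images $\m$ and $\n$. They lie above two distinct places of $K_f$ that do not split in $E_f$. There exists $a \in K_f^\times$ that is a local norm from $E_f$ at every place, finite or infinite, except these two (\cite{OM}, 71:19). Multiply one diagonal entry of $h_f$ by $a$. This changes the local isomorphism class of $h_f$ at $\mathfrak P$ and $\mathfrak Q$ only. Over a $p$-adic field, two non-isomorphic hermitian forms of the same rank have trace forms over $\Q_p$ with the same determinant and different Hasse--Witt invariants (\cite{M}, \S 2; see also \cite{B20}, Proposition 12.8). We conclude again by (G 3). \qed

\begin{theo}\label{abelian}
Suppose that the index of $V$ is divisible by $8$. Then $\Gamma$ preserves an even, unimodular lattice of $V$ if and only if there is an admissible family $D$ such that $\epsilon_D(C) = 0$ for every component $C$.
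\end{theo}

\pf If $L$ is such a lattice, then $M = L \otimes \Q$ is a model. By Proposition \ref{criterion} and Lemma \ref{sum} (ii), the family $D(M)$ has the required properties.

Conversely, let $M$ be a model with $D(M) = D$. By Proposition \ref{criterion}, each $\gamma(M_\m)$ is $0$ or $4$, and almost all of them are $0$. Let $C$ be a component. By Lemma \ref{sum} (ii), the number of $\m \in \Sigma(C)$ with $\gamma(M_\m) = 4$ is even. Any two of them are joined by a chain of ideals in which consecutive terms lie in a common $\Sigma(f)$. Applying Lemma \ref{flip} along the chain changes $\gamma$ at its two ends only. After finitely many steps, we may assume that $\gamma(M_\m) = 0$ for all $\m$ in all the $\Sigma(C)$.

Let $\m \neq \m_0$ be a symmetric maximal ideal lying in no $\Sigma(C)$. By Lemma \ref{sum} (i), the space $M_\m$ is hyperbolic, unless $\m = \m(p,\chi_f)$ with $p \neq 2$ and $f$ rigid. In that case $f$ is unique, and $M_\m$ is the sum of a hyperbolic space and of $\langle D_f\rangle$. The valuation of $D_f$ is even by (b), so $\gamma_p(D_f) = 0$. Thus $\gamma(M_\m) = 0$ for all $\m \neq \m_0$, and also for $\m_0$ by (\ref{product}). Proposition \ref{criterion} now provides the lattice. \qed

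\medskip
This proves Theorem 3.

\begin{example}
Let $p \neq 2$, and let $\Gamma \subset {\rm O}_{r,s}(\R)$ be a finite abelian $p$-group preserving some lattice. Set $k = \sum_{f \in I_1} n_f$. Then $\Gamma$ preserves an even, unimodular lattice if and only if it fixes a non-zero vector or $k$ is even. Indeed, (a) is automatic, and $\bigoplus_{f \in I_1} M_f$ has determinant $p^k$, so this is the condition for an admissible family to exist. The fixed space has even dimension, and all $f \in I_1$ are joined through $\m(p,1)$. Hence the graph is connected, except that a fixed space of dimension $2$ may form a component of its own. Its index is then divisible by $4$, by Proposition \ref{criterion} and Lemma \ref{sum}, and is therefore zero.
\end{example}

\section{Jordan blocks}\label{jordan}

From now on $\Gamma$ is infinite cyclic, with a generator acting by $t$, and $\Z[\Gamma] = \Z[X,X^{-1}]$. Its maximal ideals are the pairs $(p,h)$ with $h \neq X$ monic and irreducible in $\F_p[X]$. Let $f \in \Z[X]$ be irreducible and symmetric. The primes $\mathfrak P = \overline{\mathfrak P}$ of $\Q[X]/(f)$ above $p$ correspond to the symmetric, irreducible factors of $f$ in $\Z_p[X]$. Hence the sets $\Sigma(f)$ of Notation \ref{graph} are those of the introduction.

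\medskip
{\bf Semi-simple isometries}

\medskip
A real quadratic space with a semi-simple isometry is an orthogonal sum of the following pieces (\cite{M}): a line for each eigenvalue $\pm 1$, a definite plane for each pair of non-real eigenvalues on the unit circle, and a hyperbolic space determined by the other eigenvalues. The signs of the lines and of the planes are arbitrary. In particular, the isomorphism class is determined by the characteristic polynomial and the indices of the real primary subspaces.

\begin{lemma}\label{cyclic}
Let $t$ be a semi-simple isometry of a real quadratic space of even dimension, with characteristic polynomial $G \in \Z[X]$.

{\rm (i)} If $t$ preserves an even, unimodular lattice $L$, then $|G(1)|$ and $|G(-1)|$ are squares, and $D(L \otimes \Q)$ is given by {\rm (\ref{D})}.

{\rm (ii)} If $|G(1)|$ and $|G(-1)|$ are squares, then the family {\rm (\ref{D})} is admissible.
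\end{lemma}

\pf As a linear map, $t$ is conjugate to a direct sum of integral companion matrices, so it preserves a lattice. Let $M$ be a model, and set $M_\pm = {\rm Ker}(t \mp 1)$. The degree of $H$ is even, hence $n_+ \equiv n_- \pmod 2$. By (S 1) we have, up to sign,
$$\theta(t) = 2^{n_-}H(-1)\det M_-, \qquad \theta(-t) = 2^{n_+}H(1)\det M_+.$$
If $n_\pm = 0$, then $\det M_\pm = 1$, and $|G(\pm 1)| = |H(\pm 1)|$ modulo squares. If $n_\pm > 0$, then $G(\pm 1) = 0$. It follows that $\theta(t)$ and $\theta(-t)$ both lie in $\{\pm 1\}$ if and only if $|G(1)|$ and $|G(-1)|$ are squares and $D(M)$ is given by (\ref{D}). With (S 2), this proves (i). It also gives condition (a) in (ii).

It remains to check (b). Fix $p$, and let $W$ range over the orthogonal summands $M_\m + M_{\overline\m}$ of $M \otimes \Q_p$. If $p = 2$, all of them have even dimension. Indeed, for $\m \neq \m_0$ neither $1$ nor $-1$ is an eigenvalue of $t|W$, and $\dim M$ is even. If $X+1 \notin \m$, then $\det(1+t \mid W)$ is a unit, so $\theta(t|W)$ has even valuation by (S 1). Only one $\m$ above $p$ contains $X+1$, and $\theta(t) = \pm 1$. Hence $\theta(t|W)$ has even valuation for every $W$. The same holds for $\theta(-t|W)$, and therefore for $\theta(-1|W) = 2^{\dim W}\det W$. \qed

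\medskip
Theorem 1 for semi-simple $t$ follows. Necessity is given by Lemma \ref{cyclic} (i), Proposition \ref{criterion} and Lemma \ref{sum} (ii), and sufficiency by Lemma \ref{cyclic} (ii) and Theorem \ref{abelian}.

\medskip
{\bf The core of an isometry}

\medskip
Let $U_j$ be the irreducible representation of ${\rm SL}_2$ of dimension $j$ over $\Q$. It carries an invariant $(-1)^{j-1}$-symmetric form, unique up to a scalar, and $u = \left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ acts on it with a single Jordan block. The weight $0$ of the diagonal torus occurs only if $j$ is odd. In that case we scale the form so that the line of weight $0$ is $\langle 1\rangle$.

Let $t$ be an isometry of a quadratic space $V$ over $\Q$ or $\R$, with Jordan decomposition $t = \tss\tu$. The centralizer of $\tss$ in ${\rm O}(V)$ is reductive. By the Jacobson--Morozov theorem (\cite{Bou}, \S 11), there is a homomorphism $\varphi$ from ${\rm SL}_2$ to this centralizer, defined over the ground field, with $\varphi(u) = \tu$. The isotypic components give an orthogonal decomposition
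\begin{equation}\label{sl2}
V = \bigoplus_j V_j \otimes U_j, \qquad t = \bigoplus_j t_j \otimes u.
\end{equation}
Here $V_j$ has a non-degenerate $(-1)^{j-1}$-symmetric form, and $t_j$ is a semi-simple isometry of $V_j$ with characteristic polynomial $F_j$. Conversely, any such spaces $(V_j,t_j)$ define by (\ref{sl2}) an isometry with Jordan polynomials $F_j$.

Let $V^+$, $V^0$ and $V^-$ be the sums of the weight spaces of $V$ of positive, zero and negative weight. They are stable by $\tss$. The spaces $V^+$ and $V^-$ are totally isotropic, dual to each other, and orthogonal to $V^0$. We call
$$(V^0,\tss) \simeq \bigoplus_{j \ {\rm odd}} (V_j,t_j)$$
the {\it core} of $t$. Its characteristic polynomial is $G$. If $f$ is irreducible and symmetric, the $f$-primary subspace of $V$ is the sum of that of $V^0$ and of a hyperbolic space, so the two have the same index. Hence $t$ and its core have the same invariants $\tau(f)$ and the same total index. For the same reason, over $\R$ the isomorphism class of the core does not depend on $\varphi$.

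\begin{prop}\label{core}
An isometry $t$ of a real quadratic space $V$ preserves an even, unimodular lattice if and only if all the $F_j$ belong to $\Z[X]$ and the core of $t$ preserves an even, unimodular lattice. In that case $\tss$ also preserves an even, unimodular lattice of $V$.
\end{prop}

\pf Suppose that $t$ preserves such a lattice $L$, and apply (\ref{sl2}) to $M = L \otimes \Q$. The $F_j$ are rational and their roots are algebraic integers, so $F_j \in \Z[X]$. The subspace $M^+$ is totally isotropic and stable by $t$, and its orthogonal is $M^+ \oplus M^0$. Since $L \cap M^+$ is a primitive sublattice of a unimodular lattice, the quotient
$$\big(L \cap (M^+ \oplus M^0)\big)\big/\big(L \cap M^+\big)$$
is an even, unimodular lattice of $M^0$. As $\tu - 1$ raises the weights, $t$ acts on it by $\tss$.

Conversely, let $L^0$ be a stable, even, unimodular lattice of the core. Since $F_j \in \Z[X]$, each $(V_j,t_j)$ has a model $N_j$ by Lemma \ref{models} (i). By Lemma \ref{models} (ii), we may choose these models so that $L^0 \otimes \Q$ is the orthogonal sum of the $N_j$ with $j$ odd. Then $M = \bigoplus N_j \otimes U_j$ is a model of $V$, on which $\varphi$ is rational, and $M^0 = L^0 \otimes \Q$. Let $L^+$ be a $\tss$-stable lattice of $M^+$, and let $L^- \subset M^-$ be its dual. The lattice
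$$L = L^+ \oplus L^0 \oplus L^-$$
is even, unimodular and stable by $\tss$. If the integer $m > 0$ is sufficiently divisible, then $L$ is also stable by $\tu^{m^2} = \exp(m^2\log\tu)$. The isometry $\delta = \varphi({\rm diag}(m,m^{-1}))$ satisfies $\delta t\delta^{-1} = \tss\tu^{m^2}$. Hence $t$ preserves the even, unimodular lattice $\delta^{-1}L$. \qed

\medskip
\noindent
{\bf Proof of Theorem 1.} The core of $t$ is semi-simple and has index $r-s$. It has the same $G$, $\tau$ and $D_\pm$ as $t$, hence the same graph and the same $\epsilon$. So the theorem follows from Proposition \ref{core} and the semi-simple case. \qed

\begin{example}
Let $t \in {\rm O}_{8,0}(\R)$ have characteristic polynomial $(X^2-1)\Phi_5\Phi_l$, with $l = 3$ or $6$. Both linear factors are rigid, and the components are $\{\Phi_5\}$ and $\{\Phi_l\}$. If $l = 3$, then $D_+ = 30$, and the values of $\epsilon$ are $4 + \gamma_5(30) = 0$ and $2 + \gamma_3(30) = 0$. If $l = 6$, then $D_+ = 10$, and $\epsilon(\{\Phi_5\}) = 4 + \gamma_5(10) = 4$. Hence the first polynomial occurs for an isometry of $E_8$, and the second does not.
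\end{example}

\section{Characteristic polynomials}

Let $F \in \Z[X]$ be monic and symmetric of degree $2n$, with $F(0) = 1$. We use the notation of the introduction with $G = F$; the integers $n_\pm$ are even. By a {\it choice of signs} we mean a choice of the sign of $D_\pm$ for each $\pm$ such that $n_\pm = 2$. Together with $F$, it determines the graph.

\begin{defn}\label{kappa}
Fix a choice of signs. For $f \in I$, let $c(f)$ be the number of roots of $f^{n_f}$ on the unit circle, counted with multiplicity, except that $c(X \mp 1) = 0$ if $n_\pm = 2$ and $D_\pm < 0$. Set $c(C) = \sum_{f \in C}c(f)$. The choice is {\it allowed} if $\max(n_+,n_-) \geqslant 4$ or if $\sum_{f \in I} c(f)$ is divisible by $4$. We denote by $\kappa(F)$ the maximum of $\sum_C \lfloor c(C)/8\rfloor$ over the allowed choices.
\end{defn}

If $F(1)F(-1) = 0$, there is an allowed choice. If $F(1)F(-1) \neq 0$, write $F(X) = X^nR(X+X^{-1})$. Then $(-1)^nF(1)F(-1) = R(2)R(-2)$ is positive exactly when $R$ has an even number of roots in $(-2,2)$, that is, when the empty choice is allowed. Thus (C 1) holds if and only if $|F(1)|$ and $|F(-1)|$ are squares and an allowed choice exists.

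\medskip
\noindent
{\bf Proof of Theorem 2.} By the last assertion of Proposition \ref{core}, we only need to consider semi-simple isometries. Fix a choice of signs, and consider the real semi-simple isometries, of any signature, with characteristic polynomial $F$ and these signs. By the description in \S \ref{jordan}, the indices $\tau(f)$ vary independently, as follows.

\smallskip
$\bullet$ If $f = X \mp 1$ and $n_\pm \geqslant 4$, then $\tau(f)$ is any even integer with $|\tau(f)| \leqslant c(f)$.

$\bullet$ Otherwise, $\tau(f)$ is any integer with $|\tau(f)| \leqslant c(f)$ and $\tau(f) \equiv c(f) \pmod 4$.

\smallskip
\noindent
Set $\tau(C) = \sum_{f \in C}\tau(f)$. If $C$ contains a factor of the first kind, then $\tau(C)$ takes all even values in $[-c(C),c(C)]$. Otherwise it takes the values in this interval that are congruent to $c(C)$ modulo $4$.

Suppose that one of these isometries preserves an even, unimodular lattice of signature $(r,s)$. Since $\sum\tau(f) = r-s$ is divisible by $4$, the choice of signs is allowed. By Theorem 1, condition (C 1) holds and each $\tau(C)$ is divisible by $8$. Hence $|r-s| \leqslant 8\kappa(F)$.

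Conversely, assume (C 1), and take an allowed choice at which the maximum $\kappa(F)$ is attained. Since it is allowed, one of the above isometries has total index divisible by $4$. For this isometry, Lemma \ref{cyclic} (ii), the last assertion of Proposition \ref{criterion} and Lemma \ref{sum} (ii) show that every $\tau(C)$ is divisible by $4$. Consequently, for every $C$, all multiples of $8$ in $[-c(C),c(C)]$ are possible values of $\tau(C)$. If $|r-s| \leqslant 8\kappa(F)$, we can choose such values with sum $r-s$, and Theorem 1 applies. \qed

\begin{coro}\label{jordan forms}
Let $F_1,F_2,\ldots \in \Z[X]$ be monic polynomials such that $\prod F_j^{\,j}$ has degree $r+s$ and constant term $1$, and set $G = \prod_{j \ {\rm odd}}F_j$. They are the Jordan polynomials of an isometry of an even, unimodular lattice of signature $(r,s)$ if and only if

\smallskip
{\rm (i)} each $F_j$ is symmetric, and for even $j$ the multiplicities of $1$ and $-1$ as roots of $F_j$ are even;

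{\rm (ii)} $G$ satisfies {\rm (C 1)}, and $|r-s| \leqslant 8\kappa(G)$.
\end{coro}

\pf Condition (i) says that each $F_j$ is the characteristic polynomial of a semi-simple isometry of a real $(-1)^{j-1}$-symmetric space. If it holds, every real semi-simple isometry with characteristic polynomial $G$ is an orthogonal sum of isometries with characteristic polynomials $F_1,F_3,\dots$. By (\ref{sl2}), it is then the core of an isometry with Jordan polynomials $F_j$. Since $G$ has even degree and $G(0) = 1$, the corollary follows from Proposition \ref{core} and Theorem 2. \qed

\section{Nonrealizable Salem numbers of degree 10}

Schinzel's hypothesis (H) is the following conjecture (\cite{SS}). Let $f_1,\dots,f_k \in \Z[Y]$ be irreducible, non-constant polynomials with positive leading coefficients, and suppose that no prime number divides all the values of their product on $\Z$. Then there are infinitely many integers $y > 0$ such that $f_1(y),\dots,f_k(y)$ are all prime.

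\begin{lemma}\label{isolated}
Let $S$ be the minimal polynomial of a Salem number $\lambda$ of degree $10$. Suppose that no symmetric maximal ideal of $\Z[X,X^{-1}]$ contains both $S$ and a cyclotomic polynomial of degree $\leqslant 12$. Then every $K3$ surface having an automorphism of dynamical degree $\lambda$ is projective.
\end{lemma}

\pf Let $\mathcal X$ be such a surface, and let $t$ be the induced isometry of the even, unimodular lattice $H^2(\mathcal X,\Z)$, of signature $(3,19)$. Its characteristic polynomial is the product of $S$ and of cyclotomic polynomials (\cite{Mc}, Theorem 3.2). By hypothesis $\{S\}$ is a component, and the second sum in (\ref{eps}) is empty for it. Theorem 1 shows that the index of $L_S = {\rm Ker}\, S(t)$ is divisible by $8$, so $L_S$ has signature $(1,9)$. The real plane underlying $H^{2,0} \oplus H^{0,2}$ is positive definite, hence the eigenvalue of $t$ on $H^{2,0}$ is not a root of $S$. Therefore $L_S$ is orthogonal to $H^{2,0}$. The N\'eron--Severi lattice thus contains a class of positive square, and $\mathcal X$ is projective. \qed

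\medskip
\noindent
{\bf Proof of Theorem 4.} Set $g(X) = X^5 - X^3 - 1$, and define a monic polynomial $R_0 \in \Z[x]$ of degree $5$ by
$$R_0(X+X^{-1}) = -g(X)g(X^{-1}).$$
We have $g(\pm 1) = -1$ and $g(X) + X^5g(X^{-1}) = -X^2(X+1)$. Hence $g(X)$ and $g(X^{-1})$ generate the unit ideal of $\Z[X,X^{-1}]$. It follows that no symmetric maximal ideal contains $R_0(X+X^{-1})$, and that $R_0 < 0$ on $[-2,2]$.

Let $\mathcal L$ be the set of integers $l \geqslant 3$ with $\deg\Phi_l \leqslant 12$. For $l \in \mathcal L$, let $\zeta_l$ be a primitive $l$-th root of unity, and set $x_l = \zeta_l + \zeta_l^{-1}$. All conjugates of the $x_l$ have absolute value at most $2\cos(\pi/21) < 1.98$. The polynomial
$$P(x) = (x^2-4)(63-16x^2)$$
is negative on $[-1.98,1.98]$ and positive at $\pm 1.99$. Choose an integer $m > 0$ such that
$$\beta_l = mP(x_l)/R_0(x_l) \in l\,\Z[x_l] \quad \text{for all } l \in \mathcal L.$$
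The numbers $\beta_l$ are totally positive. For an integer $y > 0$, set
$$R_y = R_0 + ymP, \qquad S_y(X) = X^5R_y(X+X^{-1}).$$

We have $R_y(\pm 2) = -1$. For large $y$, we also have $R_y(\pm 1.98) < 0 < R_y(\pm 1.99)$. Then $R_y$ has four roots with $1.98 < |x| < 2$, and one root $> 2$. If it were reducible, one of its factors would have all its roots in $(-2,2)$. By Kronecker's theorem, these would be conjugates of the numbers $x_l$ with $l \in \mathcal L$, which is impossible. So $S_y$ is the minimal polynomial of a Salem number of degree $10$, and distinct values of $y$ give distinct numbers.

The polynomial $f_l(Y) = {\rm N}_{\Q(\beta_l)/\Q}(1+Y\beta_l) \in \Z[Y]$ is irreducible and has positive leading coefficient. Moreover $f_l(0) = 1$, and $f_l \equiv 1 \pmod l$. By (H), there are infinitely many $y$ such that $f_l(y)$ is prime for all $l \in \mathcal L$. Take such a $y$, large enough; we check that Lemma \ref{isolated} applies to $S_y$.

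Since $|S_y(\pm 1)| = 1$, no maximal ideal contains both $S_y$ and $X \mp 1$. Suppose that a symmetric maximal ideal contains $S_y$ and $\Phi_l$, with $l \in \mathcal L$. It defines a prime $\mathfrak P$ of $\Z[\zeta_l]$ that is fixed by complex conjugation and contains
$$R_y(x_l) = R_0(x_l)(1+y\beta_l).$$
We have seen that $R_0(x_l) \notin \mathfrak P$. Hence $1+y\beta_l \in \mathfrak P$, and $\mathfrak P$ lies above the prime number $f_l(y)$. But $f_l(y) \equiv 1 \pmod l$, so this prime splits completely in $\Q(\zeta_l)$, and $\overline{\mathfrak P} \neq \mathfrak P$. This contradiction completes the proof. \qed

\end{document}
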